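# Uniform-in-time data assimilation for rotating compressible convection with unprepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We nudge the rotating Oberbeck–Boussinesq model with velocity observations of a weak solution of the three-dimensional compressible Navier–Stokes–Fourier system at Mach number $\varepsilon$. We prove that the model recovers the velocity and the rescaled temperature and density deviations for all times, with error $O(e^{-\beta t})+O(\varepsilon^\gamma)$. The initial data need not be prepared. Under a Sommerfeld-type bound on the entropy, the asymptotic error is $O(\varepsilon^\gamma)$ for every global weak solution. Finitely many local averages of one component of the surface wind suffice as observations.

## 1. Introduction

**Known results.** Feireisl, Gwiazda and Świerczewska-Gwiazda [9] apply the nudging method of [1, 7] to the rotating Oberbeck–Boussinesq (rOB) system, whose temperature satisfies a non-local boundary condition with a parameter $\alpha$. For $0<\alpha<1$ they prove exponential synchronisation with solutions on the rOB attractor [9, Theorem 4.1].

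When the observations come from the compressible system, they obtain the error bound $Ce^{-\beta t}+\chi(\varepsilon,t)$ [9, Theorem 5.1]. The data must be well prepared, and $\chi\to0$ only on compact time intervals, with no rate. Thus, for fixed $\varepsilon$, the bound gives no information as $t\to\infty$. These restrictions come from the singular limit theorem of Fanelli and Feireisl [6], which extends [2].

There are several related results.

- Without rotation, ill-prepared data are treated in [5], with weak convergence of a subsequence on finite time intervals.
- Feireisl and Neves [10] apply data assimilation to the rotating compressible system itself.
- Feireisl and Petcu [12] allow random observation errors in the incompressible problem. They work on a finite interval, with $0\le\alpha<1$, and observe both velocity and temperature.
- Compressible convection has an absorbing set at fixed Mach number [13].

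**What is new.** We replace $\chi(\varepsilon,t)$ by $C\varepsilon^\gamma$, uniformly on $[0,\infty)$. We remove the preparation of the data and the restriction $\alpha<1$, and we need fewer observations. To my knowledge, no time-uniform estimate was known for this problem, even for well-prepared data.

The proof has two main ingredients. The first is an absorbing set for the scaled compressible energy that does not depend on $\varepsilon$. It combines Hopf's boundary extension with a Bogovskii pressure estimate, as used in [11, 13]. The second is a quantitative bound for acoustic and inertial waves. Damping of acoustic waves by boundary layers is known from [4, 15]. We construct no boundary layers. Instead, we use the boundary conditions to extend the waves by zero, and then apply a Rellich–Morawetz multiplier.

## 2. Setting and results

Let $D\subset\mathbb R^2$ be a smooth bounded domain and $\Omega=D\times(0,1)$. Unmarked integrals are over $\Omega$. We write $\bar f$ for the mean over $\Omega$, $\langle f\rangle$ for the vertical mean, and $\|\cdot\|_q$ for the $L^q$ norm. The subscript $h$ denotes horizontal components. Fields on $D$ are identified with horizontal, $x_3$-independent fields on $\Omega$.

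The functions $F,\vartheta_B$ are smooth on $\overline\Omega$, and $\bar F=0$. Units are chosen so that the mean density and the reference temperature equal $1$.

### The compressible system

With $m=\rho u$, the system of [9] is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}m=0,\\
&\partial_tm+\operatorname{div}(m\otimes u)+\varepsilon^{-1/2}m\times e_3+\varepsilon^{-2}\nabla p=\operatorname{div}\mathbb S+\varepsilon^{-1}\rho\nabla F,\\
&\partial_t(\rho e)+\operatorname{div}(\rho eu-\kappa(\vartheta)\nabla\vartheta)=\varepsilon^2\mathbb S:\nabla u-p\operatorname{div}u .
\end{aligned}\tag{1}
$$
Here $\mathbb S=2\mu(\vartheta)\mathbb D^0u+\mu_b(\vartheta)\operatorname{div}u\,\mathbb I$, and $\mathbb D^0$ is the traceless symmetric gradient. We impose $\vartheta=1+\varepsilon\vartheta_B$ on $\partial\Omega$, no slip on the lateral wall, and complete slip on the top and bottom. The velocity space is
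$$
\mathcal W=\{u\in H^1(\Omega;\mathbb R^3):\ u=0\text{ on }\partial D\times(0,1),\ u_3=0\text{ at }x_3=0,1\}.
$$

We use the constitutive laws of [6]. With $z=\rho\vartheta^{-3/2}$ and $a_r>0$,
$$
p=\vartheta^{5/2}P(z)+\tfrac{a_r}3\vartheta^4,\qquad
\rho e=\tfrac32\vartheta^{5/2}P(z)+a_r\vartheta^4,\qquad
\rho s=\rho s_0(z)+\tfrac{4a_r}3\vartheta^3 .
$$
We assume $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
$$
0<\tfrac53P-zP'\le Cz,\qquad \lim_{z\to\infty}\frac{P}{z^{5/3}}>0,\qquad
s_0'=-\frac32\,\frac{\frac53P-zP'}{z^2},\qquad s_0(\infty)=0 .
$$
The transport coefficients are $C^1$, with $\mu\asymp1+\vartheta$, $0\le\mu_b\lesssim1+\vartheta$, and $\kappa\asymp1+\vartheta^\nu$ for some $\nu>6$.

A subscript $*$ denotes the value at $(\rho,\vartheta)=(1,1)$. Let $p_\rho,p_\vartheta,c_v>0$ be the values there of $\partial_\rho p,\partial_\vartheta p,\partial_\vartheta e$. Put
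$$
a=p_\vartheta/p_\rho,\qquad c_p=c_v+ap_\vartheta,\qquad \lambda=1-c_v/c_p,
$$
$$
R=\frac{\rho-1}\varepsilon,\qquad T=\frac{\vartheta-1}\varepsilon,\qquad S=\frac{\rho(s-s_*)}\varepsilon,\qquad
H=\rho e-\rho s-(e_*-s_*+p_*)\rho+p_* .
$$
The scaled energy and dissipation are
$$
\mathcal E=\int\Big(\tfrac12\rho|u|^2+\varepsilon^{-2}H\Big),\qquad
\mathcal D=1+\|u\|_{H^1}^2+\int\frac{\kappa}{\vartheta^2}|\nabla T|^2 .
$$

A *global weak solution* has $\rho\ge0$, $\bar\rho=1$, $\vartheta>0$, $u(t)\in\mathcal W$, $T(t)-\vartheta_B\in H^1_0$, $\mathcal E\in L^\infty_{\rm loc}[0,\infty)$ and $\mathcal D\in L^1_{\rm loc}[0,\infty)$. It satisfies the following.

- The continuity equation and its renormalised form hold with test functions up to the boundary.
- The momentum equation holds for $C^1$ test fields with values in $\mathcal W$.
- The entropy inequality holds. We use only its consequence
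$$
\sigma:=\partial_tS+\operatorname{div}\big(Su-\kappa\vartheta^{-1}\nabla T\big)\ge0\quad\text{in distributions}.\tag{2}
$$
- For every $C^1$ function $\tau(t,x)$ with $\tau=\vartheta_B$ on $\partial\Omega$ and $1+\varepsilon\tau>0$,
$$
\frac d{dt}\Big[\mathcal E-\int(S\tau+RF)\Big]+\int\frac{1+\varepsilon\tau}{\vartheta}\Big(\mathbb S:\nabla u+\frac\kappa\vartheta|\nabla T|^2\Big)
\le\int\Big(\frac\kappa\vartheta\nabla T\cdot\nabla\tau-S\partial_t\tau-Su\cdot\nabla\tau\Big).\tag{3}
$$

Inequality (3) is the ballistic energy inequality of [3, 6] for the test temperature $1+\varepsilon\tau$, rewritten using the continuity equation. It holds in distributions in time, with the initial datum included. Hence it can be integrated between any two *good times*, meaning $t=0$ and the Lebesgue points of $(\rho,m,\rho s,\mathcal E)$. Pointwise statements in time refer to good times.

For existence see [3], and [6, §2.3] for the cylinder. Two of our requirements are not listed in [6]: $P\in C^2(0,\infty)$, and the renormalised equation. The latter is a standard part of the existence theory [11].

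### The observer

For a temperature profile $\tau$, define the corresponding Boussinesq density and entropy
$$
R_\tau=F/p_\rho-a(\tau-\bar\tau),\qquad S_\tau=c_v\tau-p_\vartheta R_\tau=c_p(\tau-\lambda\bar\tau)-aF .
$$
The rOB system with a force $f$ is
$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla\pi=\mu_*\Delta v-a\langle\tau\nabla_hF\rangle+f,\quad \operatorname{div}v=0\ \text{ in }D,\quad v|_{\partial D}=0,\\
&c_p\partial_t(\tau-\lambda\bar\tau)+v\cdot\nabla(c_p\tau-a'F)=\kappa_*\Delta\tau\ \text{ in }\Omega,\quad \tau|_{\partial\Omega}=\vartheta_B .
\end{aligned}\tag{4}
$$
We take $a'=a$, except in Theorem 2 and Section 6. In the variable $\theta=\tau-\lambda\bar\tau$, this is the system of [6, 9] with $\alpha=\lambda/(1-\lambda)$.

Let $\mathcal K:\mathcal W\to L^2(D;\mathbb R^2)$ be a bounded linear operator such that
$$
\int\mathcal Kw\cdot w+\frac{\mu_*}4\|\nabla w\|_2^2\ge\Lambda_0\|w\|_2^2\qquad\text{for all solenoidal }w\in H^1_0(D;\mathbb R^2).\tag{5}
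$$
The *observer* $(\tilde v,\tilde\tau)$ solves (4), from arbitrary $L^2$ data, with
$$
f=\mathcal Ku+\xi-\mathcal K\tilde v .
$$
Here $\xi$ is an observation error, and $\xi_\infty=\|\xi\|_{L^\infty(0,\infty;L^2)}$. We measure the assimilation error by
$$
\operatorname{Err}(t;v,\tau)=\|\sqrt\rho\,u-v\|_2+\|T-\tau\|_2+\|R-R_\tau\|_{5/3}.
$$

**Theorem 1.** There are an absolute constant $\gamma>0$ and constants $\varepsilon_0,c_0,\beta,\Lambda_0>0$, depending only on $D,F,\vartheta_B$ and the constitutive laws, with the following properties. Let $\mathcal K$ satisfy (5), let $\varepsilon\le\varepsilon_0$, and let $(\rho,\vartheta,u)$ be any global weak solution.

**(a)** If $\mathcal E(0)\le c_0\varepsilon^{-2}$, then for almost every $t\in(0,\infty)$,
$$
\operatorname{Err}(t;\tilde v,\tilde\tau)\le C\Big(1+\sqrt{\mathcal E(0)}+\|\tilde v(0)\|_2+\|\tilde\tau(0)\|_2\Big)e^{-\beta t}+C(\varepsilon^\gamma+\xi_\infty).
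$$

**(b)** Suppose that the entropy satisfies
$$
s_0(z)\lesssim z^{-2/3}\qquad(z\ge1).\tag{6}
$$
Then, with no restriction on $\mathcal E(0)$,
$$
\operatorname*{ess\,lim\,sup}_{t\to\infty}\ \operatorname{Err}(t;\tilde v,\tilde\tau)\le C(\varepsilon^\gamma+\xi_\infty).
$$

The constant $C$ depends only on $D,F,\vartheta_B$, the constitutive laws and $\|\mathcal K\|$.

**Theorem 2.** Let $\lambda<1$ (that is, $\alpha>-1$) and $a,a'\in\mathbb R$ be arbitrary. System (4) with $f=0$ has a ball in $H^1\times H^1$ that absorbs every $L^2$-bounded set. Let $(v,\tau)$ be a solution that stays in this ball, and take $u=v$, $\xi=0$. If (5) holds with $\Lambda_0$ large enough, the observer converges to $(v,\tau)$ exponentially in $L^2$.

**Remarks.**

1. Both well-prepared and ill-prepared data have $\mathcal E(0)=O(1)$, so (a) covers them. It also bounds the momentum error used in [9], since $\|\rho u-\sqrt\rho u\|_1\lesssim\varepsilon\mathcal E$.

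2. Condition (6) says that the entropy vanishes at least linearly as $\vartheta\to0$. It holds for the ideal Fermi gas and for $P(z)=z(1+z^2)^{1/3}$. I do not know whether (b) holds without it. The exponent $\gamma$ is not optimised.

3. Values $\alpha\ge1$ do occur, because $\alpha=p_\vartheta^2/(p_\rho c_v)\to\infty$ as $a_r\to\infty$.

4. Let $I_\delta$ be linear interpolants with $\|I_\delta g-g\|_2\le o(1)\|g\|_{H^1(D)}$ as $\delta\to0$, each bounded on $L^2(D)$. Cell averages are an example. For $\Lambda$ large and then $\delta$ small, (5) holds for the feedback of [9], $\mathcal Ku=\Lambda I_\delta\langle u_h\rangle$. It also holds for
$$
\mathcal Ku=\Lambda\big(I_\delta[u_1(\cdot,0)],\,0\big),
$$
which observes one velocity component on the bottom surface only. Indeed, write the zero extension of $w$ as $\nabla^\perp\Psi$ with $\Psi$ compactly supported. Then $\|\Psi\|_2\lesssim\|\partial_2\Psi\|_2=\|w_1\|_2$, so $\|w\|_2^2=-\int\Psi\Delta\Psi\lesssim\|w_1\|_2\|\nabla w\|_2$. Young's inequality gives (5). One-component nudging was introduced in [8].

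## 3. Preliminaries

Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$ and of the solution.

**Thermodynamics.** The constitutive assumptions give
$$
P'(z)\asymp1+z^{2/3},\quad 0<\partial_\vartheta p\lesssim\rho+\vartheta^3,\quad \vartheta^3\lesssim\rho\,\partial_\vartheta e\lesssim\rho+\vartheta^3,\quad 0\le s_0(z)\lesssim1+z^{-2/3}.
$$
Write $H=H_1+H_2$ with $H_1(\rho)=H(\rho,1)$. Gibbs' relation gives $H_1''=P'/\rho$ and $\partial_\vartheta H=(1-1/\vartheta)\rho\,\partial_\vartheta e$. Put
$$
\Phi(y)=\min(y^2,|y|^{5/3}),\qquad G=|\log\vartheta|+|\vartheta^{\nu/2}-1|.
$$
Integration yields
$$
H_1\asymp\Phi(\rho-1),\qquad(\vartheta-1)^2+(\vartheta-1)^4\lesssim H_2\lesssim(1+\rho)G^2.\tag{7}
$$
Treating a neighbourhood of $(1,1)$ and its complement separately, we also obtain
$$
\varepsilon(|R|+|T|+|S|)\lesssim H^{1/2}+H^{5/6},\qquad |p-p_*|\lesssim H^{1/2}+H,\tag{8}
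$$
$$
|p(\rho,\vartheta)-p(\rho,1)-p_\vartheta(\vartheta-1)|\lesssim|\rho-1|G+(1+\rho)G^2 .\tag{9}
$$
We have $G\lesssim\varepsilon$ on $\partial\Omega$, $|\nabla G|\lesssim\varepsilon\sqrt\kappa\,|\nabla T|/\vartheta$, and $|\kappa-\kappa_*\vartheta|\lesssim G\sqrt\kappa$. Therefore
$$
\|T\|_{H^1}+\varepsilon^{-1}\|G\|_6\lesssim\sqrt{\mathcal D},\qquad
\|\kappa\vartheta^{-1}\nabla T-\kappa_*\nabla T\|_1\lesssim\varepsilon\mathcal D.\tag{10}
$$

**Korn's identity.** Let $\mathbb T=\mathbb R/2\mathbb Z$. Extend $u\in\mathcal W$ by zero horizontally. Then extend $u_h$ evenly and $u_3$ oddly in $x_3$. The result lies in $H^1(\mathbb R^2\times\mathbb T)$, and integration by parts there gives
$$
2\int\mathbb D^0u:\mathbb D^0u'=\int\Big(\nabla u:\nabla u'+\tfrac13\operatorname{div}u\operatorname{div}u'\Big),\qquad u,u'\in\mathcal W.\tag{11}
$$

**Bogovskii's operator** [14, §III.3]. On a bounded Lipschitz domain there is a linear operator $\mathcal B$ with $\operatorname{div}\mathcal Bg=g-\bar g$ and the following bounds, for $1<q<\infty$.

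- It maps $L^q$ boundedly to $W^{1,q}_0$, and mean-zero functions in $H^k_0$ boundedly to $H^{k+1}_0$.
- $\|\mathcal B\operatorname{div}g\|_q\lesssim\|g\|_q$ when $g\cdot n=0$.

Solving a Neumann problem, we deduce $\|\mathcal Bg\|_2\lesssim\|g\|_*$, where $\|\cdot\|_*$ is the norm dual to $H^1$.

**Hopf's extension.** For smooth $g$ and $\eta>0$ there is a smooth $g_\eta$ with
$$
g_\eta=g\text{ on }\partial\Omega,\qquad|g_\eta|\le|g|,\qquad\|u\cdot\nabla g_\eta\|_2\le\eta\|u\|_{H^1}\quad(u\in\mathcal W).\tag{12}
$$
To see this, take a smooth $0\le\chi\le1$ that vanishes near $0$, equals $1$ on $[\ell,\infty)$, and satisfies $|\chi'(y)|\le\ell/y$. With $d=\operatorname{dist}(x_h,\partial D)$, set
$$
g_\eta=g\,[1-\chi(d)\chi(x_3)\chi(1-x_3)].
$$
This function is supported in a set of measure $O(\ell)$. Hardy's inequality for $u_h/d$ and $u_3/\min(x_3,1-x_3)$ gives $\|u\cdot\nabla g_\eta\|_2\lesssim(\ell+\ell^{1/3})\|u\|_{H^1}$. Now take $\ell$ small.

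## 4. An absorbing set independent of $\varepsilon$

Fix a smooth concave nondecreasing function $b$ with $b(z)=z-1$ on $[0,2]$ and $b$ constant on $[3,\infty)$. Write $b=b(\rho)$, $\phi=\mathcal Bb$ and $\mathcal M=\int m\cdot\phi$. Then $|\mathcal M|\lesssim\sqrt{\mathcal E}\,\|b\|_4$.

The renormalised equation gives
$$
\partial_t\phi=-\mathcal B\big[\operatorname{div}(bu)+(\rho b'-b)\operatorname{div}u\big].\tag{13}
$$
Testing the momentum equation with $\phi$, as in [11, §2.2.5], gives
$$
\frac1{\varepsilon^2}\int p\,(b-\bar b)=\mathcal M'-\int m\cdot\partial_t\phi+\int(\mathbb S-m\otimes u):\nabla\phi+\frac1{\sqrt\varepsilon}\int(m\times e_3)\cdot\phi-\frac1\varepsilon\int\rho\nabla F\cdot\phi.\tag{14}
$$

**Lemma 3.** Put $E=\varepsilon^2\mathcal E$ and $Y=1+E^{3/5}$. Then $c\,\mathcal E\le\mathcal M'+CY\mathcal D$.

*Proof.* We have $\|1+\rho\|_{5/3}+\|\vartheta\|_4\lesssim Y$, $\|\nabla\phi\|_{15}\lesssim1$ and $\|\partial_t\phi\|_6\lesssim\sqrt{\mathcal D}$. So the second and third terms on the right of (14) are $O(Y\mathcal D)$.

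Next, $\|\phi\|_6^2\lesssim\|b\|_2^2\lesssim\min(1,E)\lesssim E/Y$. Interpolation with the mass gives $\|\rho\|_{6/5}\lesssim Y^{1/2}$. Hence the last two terms are $O(\sqrt{\varepsilon Y\mathcal D\mathcal E})$ and $O(\sqrt{\mathcal E})$.

For the left side, let $z=1+\bar b\in[0,1]$, so that $b(z)=\bar b$. Then
$$
\int p(\rho,1)(b-\bar b)=\int(P(\rho)-P(z))(b(\rho)-b(z))\gtrsim\int\Phi(\rho-z)\gtrsim\int H_1 .
$$
The last step uses Jensen's inequality: $1-z$ is the mean of $\rho-z$, and $\Phi$ is comparable to a convex function.

Finally, $\int(1+\rho)G^2\lesssim\varepsilon^2Y\mathcal D$ and $\int(1+\rho)(b-\bar b)^2\lesssim E$. By (9), replacing $p$ by $p(\rho,1)$ in (14) costs $O(\sqrt{Y\mathcal D\mathcal E}+Y\mathcal D)$. By (7), $\mathcal E\le\varepsilon^{-2}\int H_1+CY\mathcal D$. Young's inequality completes the proof. ∎

**Proposition 4.** There is $c_0>0$ such that, for all sufficiently small $\varepsilon$ and $\beta>0$, the bound $E(0)\le c_0$ implies
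$$
\mathcal E(t)+\int_0^te^{-2\beta(t-t')}\mathcal D(t')\,dt'\le C\big(1+\mathcal E(0)e^{-2\beta t}\big).\tag{15}
$$
Under (6), and for all sufficiently small $\varepsilon$, every global weak solution has a good time at which $E\le c_0$.

*Proof.* Use $\tau=(\vartheta_B)_\eta$ in (3). Constants without a subscript $\eta$ are independent of $\eta$.

By (8), $\|S\|_1+\|R\|_1\lesssim\sqrt{\mathcal E}+\varepsilon\mathcal E$. So, for a suitable constant $C_0$,
$$
\mathcal L_0:=\mathcal E-\int(S\tau+RF)+C_0\asymp1+\mathcal E.
$$
By (10) and (11), for $\varepsilon$ small depending on $\eta$,
$$
\mathcal L_0'+c\mathcal D\le C_\eta-\int Su\cdot\nabla\tau.\tag{16}
$$

*Proof of (15).* In (8), pair $H^{1/2}$ with $\|u\cdot\nabla\tau\|_2$, and pair $H^{5/6}$ with $\|u\cdot\nabla\tau\|_6$. This gives
$$
\Big|\int Su\cdot\nabla\tau\Big|\le(C\eta+C_\eta E^{1/3})\sqrt{\mathcal E\mathcal D}.
$$
For small $\delta$, the functional $\mathcal L=\mathcal L_0-\delta\mathcal M$ is comparable to $1+\mathcal E$. By Lemma 3,
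$$
\mathcal L'\le-(c-C\delta Y)\mathcal D-c\delta\mathcal E+(C\eta+C_\eta E^{1/3})\sqrt{\mathcal E\mathcal D}+C_\eta .
$$
Choose $\delta$, then $\eta$, then $c_1>0$ small. Whenever $\varepsilon^2\mathcal L\le c_1$, the right side is at most $C-c(\mathcal L+\mathcal D)$.

For small $\varepsilon$ this is negative when $c_1/2\le\varepsilon^2\mathcal L\le c_1$. Since $\mathcal L$ is the sum of an absolutely continuous function and a nonincreasing one, it cannot cross this range upwards. So, for $c_0$ small, $\mathcal L'+c(\mathcal L+\mathcal D)\le C$ for all time. This gives (15).

*Arbitrary data.* Under (6), $\rho s\lesssim\rho^{1/3}\vartheta+\vartheta^3\lesssim\rho^{1/2}+\vartheta^3$. By conservation of mass and (10), $\|\rho s\|_2\lesssim1+\varepsilon\sqrt{\mathcal D}$. The continuity equation gives
$$
\int Su\cdot\nabla\tau=\frac1\varepsilon\int\rho s\,u\cdot\nabla\tau-s_*\frac d{dt}\int R\tau .
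$$
Put $y=\varepsilon^2(\mathcal L_0-s_*\int R\tau+C)\asymp\varepsilon^2+E$. For a new small $\eta$, and $\varepsilon$ small depending on it, (12) and (16) give
$$
y'+c\varepsilon^2\mathcal D\le C\eta.\tag{17}
$$

Fix $y_0>0$ so that $y\le y_0$ implies $E\le c_0$. Let $t_1,t_2$ be good times with $1\le t_2-t_1\le2$ and $y(t_1)\ge y_0$. We claim that $y(t_2)\le y(t_1)-\eta$.

Otherwise (17) gives $\varepsilon^2\int_{t_1}^{t_2}\mathcal D\lesssim\eta$ and $|y-y(t_1)|\lesssim\eta$ on $[t_1,t_2]$. Integrating Lemma 3 then yields
$$
y(t_1)\lesssim\varepsilon^2+\varepsilon\sqrt{y(t_1)}+\eta\big(1+y(t_1)^{3/5}\big).
$$
This fails for every $y(t_1)\ge y_0$ once $\eta$ and $\varepsilon$ are small in terms of $y_0$. The claim follows, and $y$ drops below $y_0$ after finitely many steps. ∎

## 5. Damping of acoustic and inertial waves

Let $I=(-1,4)$ and $J=(0,3)$. In this section and Section 7 we assume
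$$
\operatorname*{ess\,sup}_I\mathcal E+\int_I\mathcal D\,dt\le M,\tag{18}
$$
and constants may depend on $M$. The letters $k$ and $\gamma$ denote positive absolute constants, which may change from line to line. The notation $O(\varepsilon^+)$ means a bound $C\varepsilon^\gamma$.

Let $\Omega_g(t)=\{|\rho-1|+|\vartheta-1|\le\sqrt\varepsilon\}$ and $\Omega_b=\Omega\setminus\Omega_g$. By (7), $|\Omega_b|\lesssim\varepsilon$. Put
$$
r=R\,1_{\Omega_g},\qquad\hat S=c_vT-p_\vartheta r,\qquad\Pi=p_\rho r+p_\vartheta T-F .
$$
From (7) and Hölder's inequality,
$$
\|r\|_2+\|T\|_2+\|R\|_{5/3}+\|m\|_{5/4}\lesssim1,\qquad\|m-u\|_{6/5}\lesssim\varepsilon\sqrt{\mathcal D}.\tag{19}
$$
Use Taylor's formula on $\Omega_g$, and (7), (8) and Hölder's inequality on $\Omega_b$. Uniformly in time, this gives
$$
\|R-r\|_{5/3}+\|b/\varepsilon-r\|_{6/5}+\|S-\hat S\|_{6/5}+\Big\|\frac{p-p_*}\varepsilon-F-\Pi\Big\|_1=O(\varepsilon^+).\tag{20}
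$$

Let $\mathcal B_D$ be Bogovskii's operator on $D$, and define
$$
Qu=\langle u_h\rangle-\mathcal B_D\langle\operatorname{div}u\rangle .
$$
This is a bounded projection of $\mathcal W$ onto the solenoidal fields in $H^1_0(D;\mathbb R^2)$.

**Proposition 5.** Under (18),
$$
\int_J\Big(\|\operatorname{div}u\|_*^2+\|r-R_T\|_*^2+\|u-Qu\|_2^2\Big)dt=O(\varepsilon^+).
$$

We first set up some notation. Let $h\in\{\varepsilon,\sqrt\varepsilon\}$ and $\partial=h\partial_t$. Let $K_L$ be the Fourier projection in time onto frequencies $|h\omega|\le L$. For $X=\Omega$, $\mathbb R^3$ or $\mathbb R^2\times\mathbb T$, let $\|\cdot\|_{-k}$ be the norm of $L^2(\mathbb R;H^{-k}(X))$.

- We write $g\sim0$ if, for some $k,\gamma$, we have $\|K_Lg\|_{-k}\lesssim L^k\varepsilon^\gamma$ for all $L\ge1$.
- We call $g$ *tame* if, for some $k,\gamma$, we have $\|(1-K_L)g\|_{-k}\lesssim L^{-\gamma}+\varepsilon^\gamma$ for all $L\ge1$.

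Both properties are preserved by linear combinations and spatial derivatives. The first is also preserved by $\partial$. If $\|\partial g\|_{-k}\lesssim1$, then $g$ is tame. A function has both properties exactly when $\|g\|_{-k}=O(\varepsilon^+)$ for some $k$: take $L$ to be a small power of $1/\varepsilon$.

**Lemma 6.**

(i) Let $g_0,g_1,g_2$ be bounded in $L^2(\mathbb R\times\Omega)$. If $g=g_0+\partial g_1+\partial^2g_2\sim0$ on $\Omega$, the same holds for its zero extension to $\mathbb R^3$, and for its even or odd zero extension to $\mathbb R^2\times\mathbb T$. Tameness of $g_0$ also passes to these extensions.

(ii) Let $X=\mathbb R^3$ or $\mathbb R^2\times\mathbb T$. Let $g$ be bounded in $L^2(\mathbb R\times X)$ and supported in $|x_1|\le C$. Let $\mathcal P$ be a fixed real polynomial of degree at most two in $\partial^2,\partial_2^2,\partial_3^2$. If $(\partial^2\partial_1^2+\mathcal P)g\sim0$, then $\partial g\sim0$.

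*Proof.* (i) Given $\varphi\in H^1(\Omega)$, cut it off within distance $2\delta$ of $\partial\Omega$ and mollify at scale $\delta$. The result $\varphi_\delta\in C_c^\infty(\Omega)$ satisfies
$$
\|\varphi-\varphi_\delta\|_2\lesssim\delta^{1/3}\|\varphi\|_{H^1},\qquad\|\varphi_\delta\|_{H^k}\lesssim\delta^{-k}\|\varphi\|_2 .
$$
Optimising in $\delta$ gives
$$
\|g\|_*\lesssim\|g\|_{H^{-k}(\Omega)}^{1/(3k+1)}\,\|g\|_2^{3k/(3k+1)}.\tag{21}
$$
The left side controls the $H^{-1}(X)$ norm of each extension. Apply (21) and Hölder's inequality in time to $K_Lg$, whose $L^2$ norm is $O(L^2)$, and to $(1-K_L)g_0$.

(ii) Let $g_\delta$ be the spatial mollification of $K_Lg$ at scale $\delta$. The operator $\Gamma=2x_1\partial_1+1$ is skew-symmetric and commutes with the symmetric operator $\mathcal P$. Integration by parts over $\mathbb R\times X$ therefore gives
$$
2\|\partial_1\partial g_\delta\|_{L^2}^2=\big((\partial^2\partial_1^2+\mathcal P)g_\delta,\ \Gamma g_\delta\big)_{L^2}\lesssim\delta^{-k-1}L^k\varepsilon^\gamma .
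$$
By Poincaré's inequality in $x_1$,
$$
\|K_L\partial g\|_{-1}\lesssim L\delta+(\delta^{-k-1}L^k\varepsilon^\gamma)^{1/2}.
$$
Take $\delta=\varepsilon^{\gamma/(k+3)}$. ∎

*Proof of Proposition 5.* Fix $0\le\psi\in C_c^\infty(I)$ with $\psi=1$ on $J$. In the linear relations below, every term is multiplied by $\psi$ without change of notation. The commutators with $\partial$ are $O(h)$.

**Step 1: the entropy varies slowly.** Take $h=\varepsilon$. The flux in (2) is bounded in $L^1(I\times\Omega)$, by (10), (19) and (20). Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Testing (2) with $\psi\,(d-\delta)^+$ and letting $\delta\to0$ gives $\int\psi\,d\ {\rm d}\sigma\lesssim1$.

Every $\varphi\in C^1_c(\Omega)$ satisfies $|\varphi|\le d\,\|\nabla\varphi\|_\infty$. Testing (2) with $\psi e^{-i\omega t}\varphi$ now shows that the time Fourier transform of the localised $S$ has $H^{-3}$ norm at most $C/(1+|\omega|)$. By Plancherel,
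$$
\|K_L\partial S\|_{-3}^2\lesssim L\varepsilon,\qquad\|(1-K_L)S\|_{-3}^2\lesssim\varepsilon/L .
$$
By (20), $\partial\hat S\sim0$ and $\hat S$ is tame.

**Step 2: acoustic waves.** The first two equations of (1), with (19) and (20), give
$$
\|\partial R+\operatorname{div}m\|_{-3}+\|\partial m+\nabla\Pi\|_{-3}=O(\varepsilon^+).
$$
Thus $R$ and $m$ are tame, and hence so are $r$ and $u$. Also $\Pi$ is tame, being a linear combination of $r,\hat S,F$. Moreover,
$$
\partial r+\operatorname{div}u\sim0,\qquad\partial u+\nabla\Pi\sim0.\tag{22}
$$
Put $Z=T-\vartheta_B$. Step 1 gives $p_\vartheta\partial r-c_v\partial Z\sim0$, and therefore $a\,\partial\Pi-c_p\partial Z\sim0$. With (22),
$$
c_v\partial Z+p_\vartheta\operatorname{div}u\sim0,\qquad a\,\partial^2u+c_p\partial\nabla Z\sim0.\tag{23}
$$

Both $u$ and $Z$ are bounded in $L^2_tH^1_x$. Since $u\cdot n=0$ and $Z=0$ on $\partial\Omega$, zero extension commutes with the spatial derivatives in (23). By Lemma 6(i), the zero extensions satisfy (23) on $\mathbb R^3$. Eliminating $u$ gives
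$$
\partial^2\Delta Z-\frac{c_v}{c_pp_\rho}\,\partial^4Z\sim0\quad\text{on }\mathbb R^3.
$$
Lemma 6(ii) gives $\partial Z\sim0$. Then (23) gives $\operatorname{div}u\sim0$ and $\partial^2u\sim0$. Since
$$
\|K_L\partial u\|_{-k}^2\le\|K_Lu\|_{-k}\|K_L\partial^2u\|_{-k},
$$
we get $\partial u\sim0$. By (22), $\nabla\Pi\sim0$ on $\Omega$. Tameness now yields
$$
\|\operatorname{div}u\|_{-k}+\|\nabla\Pi\|_{-k}=O(\varepsilon^+).
$$
The assertion about $\operatorname{div}u$ follows from (21).

Fix $\varphi_0\in C_c^\infty(\Omega)$ with integral one, and put $\Pi_0=\int\Pi\varphi_0$. Testing $\nabla\Pi$ with $\mathcal B[\varphi-\varphi_0\int\varphi]$, for $\varphi\in H_0^k$, gives $\|\Pi-\Pi_0\|_{-k}=O(\varepsilon^+)$. By (21), $\Pi-\Pi_0$ is $O(\varepsilon^+)$ in $L^2_t(H^1)^*$, and hence so is $\Pi-\bar\Pi$. Finally,
$$
\Pi-\bar\Pi=p_\rho(r-\bar r-R_T),
$$
and $\bar r=O(\varepsilon^+)$ because $\bar R=0$. This proves the assertion about $r-R_T$.

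**Step 3: inertial waves.** Now take $h=\sqrt\varepsilon$. The curl of the momentum equation gives
$$
\|\partial\operatorname{curl}m+\partial_3m-e_3\operatorname{div}m\|_{-4}\lesssim\sqrt\varepsilon .
$$
By (19) and Step 2, $\operatorname{curl}u$ is tame and
$$
\partial\operatorname{curl}u+\partial_3u\sim0.\tag{24}
$$
Extend $u$ to $H^1(\mathbb R^2\times\mathbb T)$ as in Section 3. By Lemma 6(i), both statements persist, as does $\|\operatorname{div}u\|_{-1}=O(\varepsilon^+)$. On $\mathbb R^2\times\mathbb T$ the curl and the divergence control the gradient in $H^{-k}$, so $\nabla u$ is tame.

Applying $\partial\operatorname{curl}-\partial_3$ to (24) gives $\partial^2\Delta u+\partial_3^2u\sim0$. By Lemma 6(ii), $\partial u\sim0$. Then (24) gives $\partial_3u\sim0$, and so $\|\partial_3u\|_{-k}=O(\varepsilon^+)$.

The mean of the extended $u$ over $\mathbb T$ is $\langle u_h\rangle$. Hence $\|u-\langle u_h\rangle\|_{-k}=O(\varepsilon^+)$. Interpolation with the $L^2_tH^1_x$ bound gives an $O(\varepsilon^+)$ bound in $L^2_tL^2_x$. Finally, $\|\langle u_h\rangle-Qu\|_2\lesssim\|\operatorname{div}u\|_*$. ∎

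We next exclude oscillations of the density and concentration of the energy.

**Proposition 7.** Under (18),
$$
\int_J\Big(\|r-R_T\|_2^2+\varepsilon^{-2}\int_{\Omega_b}H\Big)dt=O(\varepsilon^+).
$$

*Proof.* Integrate (14) over $J$. Since $|b|+|\rho b'-b-1|\lesssim\min(1,|\rho-1|)$,
$$
\|b\|_{30}+\|\rho b'-b-1\|_{30}+\|\phi\|_{W^{1,30}}=O(\varepsilon^+).
$$
So $\mathcal M$, the stress term and $\int R\nabla F\cdot\phi$ contribute $O(\varepsilon^+)$. The Coriolis term does too, by the bound in Lemma 3.

By (13), $\|\partial_t\phi+\mathcal B\operatorname{div}u\|_5=O(\varepsilon^+)\sqrt{\mathcal D}$. This pairs with $m\in L^{5/4}$. The remaining term satisfies
$$
\Big|\int m\cdot\mathcal B\operatorname{div}u\Big|\lesssim\varepsilon\mathcal D+\|u\|_2\|\operatorname{div}u\|_*,
$$
and is controlled by Proposition 5. Also $\bar b=O(\varepsilon^2)$, because $b=\rho-1$ where $\rho\le2$. We obtain
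$$
\int_J\int\Big(\frac{p-p_*}\varepsilon-F\Big)\frac b\varepsilon=O(\varepsilon^+).
$$

By (9), (10) and the smallness of $\|b\|_{15}$, we may replace $p-p_*$ here by $P(\rho)-P(1)+\varepsilon p_\vartheta T$. Using $p_\vartheta T-F=p_\vartheta\bar T-p_\rho R_T$ and (20), we get
$$
\int_J\int\Big(\frac{(P(\rho)-P(1))\,b}{\varepsilon^2}-p_\rho\,rR_T\Big)=O(\varepsilon^+).
$$
The first integrand equals $(1+O(\sqrt\varepsilon))p_\rho r^2$ on $\Omega_g$, and is at least $c\varepsilon^{-2}H_1$ on $\Omega_b$. Proposition 5 and (10) give $\int_J\int(r-R_T)R_T=O(\varepsilon^+)$. Subtracting $p_\rho$ times this quantity proves the claim with $H_1$ in place of $H$.

Finally, (7) and (10) give $\varepsilon^{-2}\int_{\Omega_b}H_2\lesssim|\Omega_b|^{1/15}\mathcal D$. ∎

## 6. The reduced model

In this section $\lambda<1$ and $a,a'$ are arbitrary. Write $U=(v,Z)$ with $Z=\tau-\vartheta_B$. Set
$$
\mathbf H=L^2_\sigma(D)\times L^2(\Omega),\qquad\mathbf V=H^1_{0,\sigma}(D)\times H^1_0(\Omega),
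$$
where the subscript $\sigma$ denotes the usual solenoidal spaces. We use the equivalent Hilbert norms
$$
|U|^2=\int\big(|v|^2+c_p(Z-\lambda\bar Z)Z\big),\qquad\|U\|^2=\int\big(\mu_*|\nabla v|^2+\kappa_*|\nabla Z|^2\big).
$$
Let $A$ be the positive self-adjoint operator on $\mathbf H$ associated with $\|\cdot\|^2$. Stokes regularity in $D$, and elliptic regularity after odd reflection in $x_3$, give $\|U\|_{W^{2,q}}\lesssim\|AU\|_q$ for $q=2,6$.

System (4) reads $\dot U+AU+\mathcal F(U)=(f,0)$, with $f$ projected onto solenoidal fields, where
$$
(\mathcal F(U),(w,\zeta))=\int(v\cdot\nabla v+a\tau\nabla F)\cdot w+\int\big(v\cdot\nabla(c_p\tau-a'F)-\kappa_*\Delta\vartheta_B\big)\zeta .
$$
Ladyzhenskaya's inequality on horizontal slices gives $\|v\otimes v\|_2+\|vZ\|_2\lesssim|U|\,\|U\|$. The standard two-dimensional theory [16, Ch. III] therefore applies. The observer exists, is unique, and lies in $C([0,\infty);\mathbf H)\cap L^2_{\rm loc}\mathbf V$, with time derivative in $L^2_{\rm loc}\mathbf V'$.

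We have $|(\mathcal F(U),U)|\lesssim1+|U|^2$. Agmon's inequality in $D$ gives
$$
|\mathcal F(U)|^2\lesssim(1+|U|\,|AU|)(1+\|U\|^2).\tag{25}
$$
Hence unforced solutions and their Galerkin approximations satisfy
$$
\frac d{dt}|U|^2+\|U\|^2\lesssim1+|U|^2,\qquad
\frac d{dt}\|U\|^2+\frac12|AU|^2\lesssim(1+|U|^2)(1+\|U\|^2)^2.\tag{26}
$$

**Lemma 8.** Suppose $\dot U+AU+\mathcal F(U)=g$ and $\|U\|\le M_1$ on an interval. If (5) holds with $\Lambda_0\ge C(1+M_1)^4$, then the observer $\tilde U$ satisfies there
$$
\frac d{dt}|\tilde U-U|^2+2\beta|\tilde U-U|^2\lesssim\|g\|_{\mathbf V'}^2+\|\mathcal K(u-v)\|_2^2+\|\xi\|_2^2 .
$$
Here $\beta>0$ depends only on the first eigenvalue of $A$.

*Proof.* Let $W=\tilde U-U=(w,\zeta)$. Transport by $\tilde v$ cancels, so
$$
(\mathcal F(\tilde U)-\mathcal F(U),W)=\int\Big((w\cdot\nabla v)\cdot w+c_p\zeta\,w\cdot\nabla\tau+(a-a')\zeta\,w\cdot\nabla F\Big).
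$$
Its absolute value is at most
$$
C(1+M_1)\|w\|_3\|W\|\le C(1+M_1)\|w\|_2^{1/2}\|W\|^{3/2}\le\tfrac14\|W\|^2+\Lambda_0\|w\|_2^2 .
$$
The feedback equals $-\mathcal Kw+\mathcal K(u-v)+\xi$. Test the equation for $W$ with $W$, and use (5) and Young's inequality. ∎

**Proof of Theorem 2.** Apply (12) to $g=c_p\vartheta_B-a'F$, and define $Z_\eta\in H^1_0$ by $c_p\tau-a'F=c_pZ_\eta+g_\eta$. Testing (4) with $v$ and $Z_\eta$ gives
$$
\frac d{dt}\|v\|_2^2+\mu_*\|\nabla v\|_2^2\le C\big(1+\|\nabla Z_\eta\|_2^2\big),
$$
$$
\frac d{dt}|(0,Z_\eta)|^2+\kappa_*\|\nabla Z_\eta\|_2^2\le C\eta^2\|\nabla v\|_2^2+C_\eta ,
$$
with $C$ independent of $\eta$. Add a small multiple of the first inequality to the second, and then take $\eta$ small. This gives an absorbing ball in $\mathbf H$ and an eventual bound on $\int_t^{t+1}\|U\|^2$.

The uniform Gronwall lemma, applied to (26), gives an absorbing ball in $\mathbf V$. Lemma 8 with zero right side gives the convergence. ∎

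## 7. Comparison on a time window

From now on $a'=a$. We write $\operatorname{Err}(t;U)$ for $\operatorname{Err}(t;v,\tau)$.

**Proposition 9.** Assume (18), with $\varepsilon$ small depending on $M$. There are a good time $t_0\in(0,1)$ and a function $U$ on $[t_0,3]$ with $\dot U+AU+\mathcal F(U)=g$ and $\|U\|\le M_1=M_1(M)$, such that
$$
\sup_{\text{good }t\in[t_0,3)}\operatorname{Err}(t;U)^2+\int_{t_0}^3\big(\|u-v\|_{H^1}^2+\|g\|_{\mathbf V'}^2\big)dt=O(\varepsilon^+).
$$

*Proof.* **Step 1: choice of $U$.** Put $w=Qu$. By Propositions 5 and 7 and Chebyshev's inequality, there is a good time $t_0\in(0,1)$ at which
$$
\mathcal D\lesssim1,\qquad\|u-w\|_2^2+\|r-R_T\|_2^2+\varepsilon^{-2}\int_{\Omega_b}H=O(\varepsilon^+).\tag{27}
$$
Let $P_N$ be the spectral projection of $A$ onto eigenvalues at most $N$, where $1\le N\le\varepsilon^{-1/4}$ will be chosen at the end. Solve the Galerkin system
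$$
\dot U+AU+P_N\mathcal F(U)=0,\qquad U(t_0)=P_N(w,T-\vartheta_B)(t_0).
$$
Then $g=(1-P_N)\mathcal F(U)$. From (25), (26) and elliptic regularity,
$$
\sup\|U\|\le M_1,\quad\int_{t_0}^3|AU|^2\lesssim1,\quad\int_{t_0}^3\|g\|_{\mathbf V'}^2\lesssim\frac1N,\quad\|U\|_{W^{2,6}}+\|\dot U\|_{W^{2,6}}\lesssim N^2 .\tag{28}
$$
In particular, $v$ and $\tau$ are $C^1$ and $1+\varepsilon\tau\ge1/2$. They are therefore admissible test functions.

**Step 2: the relative energy.** Define
$$
\mathcal R=\mathcal E-\int(m\cdot v+S\tau+RF)+\frac12\int\big(|v|^2+c_v\tau^2+p_\rho R_\tau^2\big),
$$
$$
\mathcal N=\frac12\int\Big(\rho|u-v|^2+c_v(T1_{\Omega_g}-\tau)^2+p_\rho(r-R_\tau)^2\Big)+\varepsilon^{-2}\int_{\Omega_b}H .
$$
On $\Omega_g$ we have $\varepsilon^{-2}H=(1+O(\sqrt\varepsilon))\frac12(p_\rho r^2+c_vT^2)$. Expand the squares in $\mathcal N$. Then use (20), the bound $\|T1_{\Omega_b}\|_1+|\bar r|=O(\varepsilon^+)$, and the identity $F-p_\vartheta\tau=p_\rho R_\tau-p_\vartheta\bar\tau$. This gives
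$$
|\mathcal R-\mathcal N|\lesssim N^k\varepsilon^\gamma.\tag{29}
$$
By (7) and (20),
$$
\|T-\tau\|_2^2+\|\hat S-S_\tau\|_2^2\lesssim\mathcal N,\qquad\operatorname{Err}(t;U)^2\lesssim\mathcal N+N^k\varepsilon^\gamma.\tag{30}
$$
Since $|(1-P_N)V|^2\le\|V\|^2/N$ for $V\in\mathbf V$, (27) gives $\mathcal N(t_0)\lesssim N^{-1}+\varepsilon^\gamma$.

**Step 3: evolution of $\mathcal R$.** Call a term *negligible* if its integral from $t_0$ to any good $t<3$ is $O(N^k\varepsilon^\gamma)$. We write $\doteq$ for equality up to negligible terms.

We use (3) with the function $\tau$, and the momentum equation tested with $v$. The pressure term and $\varepsilon^{-1}\int\nabla F\cdot v$ vanish. The Coriolis term is negligible. Indeed, $e_3\times v=\nabla\Psi$ for a stream function $\Psi$, and the continuity equation gives
$$
\frac1{\sqrt\varepsilon}\int(m\times e_3)\cdot v=\sqrt\varepsilon\Big(\frac d{dt}\int R\Psi-\int R\,\partial_t\Psi\Big).
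$$

For the thermal dissipation, put $\kappa_1=\min\{\kappa_*,(1+\varepsilon\tau)\kappa/\vartheta^2\}$. Then $\kappa_1\ge c$ and $\|\kappa_1-\kappa_*\|_2\lesssim\varepsilon N^k$. The thermal dissipation is at least
$$
\int\kappa_1|\nabla T|^2\doteq\int\kappa_1|\nabla(T-\tau)|^2+\kappa_*\int(2\nabla T-\nabla\tau)\cdot\nabla\tau .
$$
The viscous dissipation is treated in the same way, using the weight $\min\{\mu_*,(1+\varepsilon\tau)\mu/\vartheta\}$ and (11). By (10) and (11),
$$
\int\frac\kappa\vartheta\nabla T\cdot\nabla\tau\doteq\kappa_*\int\nabla T\cdot\nabla\tau,\qquad\int\mathbb S:\nabla v\doteq\mu_*\int\nabla u:\nabla v .
$$
Also $\frac12\frac d{dt}\int(c_v\tau^2+p_\rho R_\tau^2)=\int S_\tau\partial_t\tau$.

Put $\mathcal X^2=\|u-v\|_{H^1}^2+\|T-\tau\|_{H^1}^2$. Up to negligible terms, we have shown $\mathcal R'+c\mathcal X^2\le I_1+I_2$, where
$$
I_1=-\int(m-v)\cdot\partial_tv-\int m\otimes u:\nabla v+\mu_*\int(u-v)\cdot\Delta v-\int R\,v\cdot\nabla F,
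$$
$$
I_2=-\int(S-S_\tau)\partial_t\tau-\int Su\cdot\nabla\tau+\kappa_*\int(T-\tau)\Delta\tau .
$$

**Step 4: cancellation.** By (20), we may replace $S$ by $\hat S$. In terms that are linear in the compressible variables, we may also replace $m$ and $u$ by $w$, $\rho$ by $1$, $R$ by $R_T$, and $\hat S$ by $S_T$. The errors are negligible by (19), (20), (28) and Propositions 5 and 7.

The fields $v,w$ are solenoidal and tangent to $\partial\Omega$, and the map $\zeta\mapsto\zeta-\lambda\bar\zeta$ is symmetric. Hence
$$
I_1\doteq-\int\rho(u-v)\otimes(u-v):\nabla v-\int(w-v)\cdot(\partial_tv+v\cdot\nabla v-\mu_*\Delta v)+a\int Tv\cdot\nabla F,
$$
$$
I_2\doteq-\int(\hat S-S_\tau)(u-v)\cdot\nabla\tau-\int(T-\tau)(\partial_tS_\tau+c_pv\cdot\nabla\tau-\kappa_*\Delta\tau)-a\int\tau w\cdot\nabla F .
$$
Insert the equation for $U$, tested with $W=(w-v,T-\tau)\in\mathbf V$. The terms containing $\nabla F$ cancel, because
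$$
\tau(w-v)-(T-\tau)v+Tv-\tau w=0 .
$$
Only the first integral in each line and $-(g,W)$ remain. Since $w-v=Q(u-v)$, we have $\|W\|\lesssim\mathcal X$.

The part of the first integral of $I_1$ over $\{\rho>2\}$ is negligible, because $\|\rho1_{\{\rho>2\}}\|_{5/3}\lesssim\varepsilon$. By (30) and Hölder's inequality with exponents $2,6,3$, the rest is at most
$$
C\Big(\sqrt{\mathcal N}\,(\|\nabla v\|_3+\|\nabla\tau\|_3)+\|g\|_{\mathbf V'}\Big)\mathcal X
\le\frac c2\mathcal X^2+C(1+|AU|^2)\mathcal N+C\|g\|_{\mathbf V'}^2 .
$$
By (28), the coefficient of $\mathcal N$ has an integral bounded independently of $N$. Gronwall's lemma and (29) give
$$
\sup\mathcal N+\int_{t_0}^3\mathcal X^2\,dt\lesssim N^{-1}+N^k\varepsilon^\gamma .
$$
Choose $N$ to be a sufficiently small absolute power of $1/\varepsilon$, and use (28) and (30). ∎

## 8. Proof of Theorem 1

Fix $\beta$ small enough for both Proposition 4 and Lemma 8.

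**(a)** Put $K=1+\sqrt{\mathcal E(0)}+|\tilde U(0)|$ and $t_*=\beta^{-1}\log K$. By (15), condition (18) holds on every window $t_*+n+I$, $n\ge1$. The constant $M$ is independent of $\varepsilon$, of the solution and of $\mathcal K$. It fixes $M_1$ in Proposition 9, then $\Lambda_0$ in Lemma 8, and also $\varepsilon_0$.

Apply Lemma 8 with $U=0$ and $g=\mathcal F(0)$. Use (15), together with $\|R\|_{5/3}+\|T\|_2\lesssim\sqrt{\mathcal E}$, which holds because $\varepsilon^2\mathcal E\lesssim1$. We obtain
$$
|\tilde U(t)|+\operatorname{Err}(t;\tilde U)\lesssim Ke^{-\beta t}+1+\xi_\infty.\tag{31}
$$
For $t\le t_*+2$ we have $1\lesssim Ke^{-\beta t}$, so (31) proves the assertion for these times.

For $n\ge1$, Proposition 9 gives good times $t_n\in(t_*+n,t_*+n+1)$ and comparison functions $U_n$ on $[t_n,t_*+n+3]$. At time $t_{n+1}$, both $U_n$ and $U_{n+1}$ are within $C\varepsilon^\gamma$ of the same compressible state. Hence
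$$
|U_n(t_{n+1})-U_{n+1}(t_{n+1})|\lesssim\varepsilon^\gamma .
$$
For $t\in[t_n,t_{n+1}]$, Lemma 8 and Proposition 9 give
$$
|\tilde U(t)-U_n(t)|\le e^{-\beta(t-t_n)}|\tilde U(t_n)-U_n(t_n)|+C(\varepsilon^\gamma+\xi_\infty).
$$
We iterate these two bounds. Since $t_n-t_j\ge n-j-1$, the errors are summed by a convergent geometric series. By (31), $|\tilde U(t_1)-U_1(t_1)|\lesssim1+\xi_\infty$. Therefore, for $t\in[t_n,t_{n+1}]$,
$$
|\tilde U(t)-U_n(t)|\lesssim e^{-\beta(t-t_1)}+\varepsilon^\gamma+\xi_\infty\lesssim Ke^{-\beta t}+\varepsilon^\gamma+\xi_\infty .
$$
Since $\operatorname{Err}(t;\tilde U)\le\operatorname{Err}(t;U_n)+C|\tilde U-U_n|$, part (a) follows.

**(b)** By Proposition 4, there is a good time at which $\varepsilon^2\mathcal E\le c_0$. Apply (a) from that time and let $t\to\infty$. ∎
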